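\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{\bf Zeros of the partition function of the four-vertex model and trace statistics in an arbitrary box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The four-vertex model with fixed boundary conditions is studied in a complex, linearly growing external field. Its partition function counts the plane partitions in an $A\times B\times P$ box by their diagonal sums. When one diagonal is weighted, all its zeros are labelled by the half-integer points of a rectangle. For every box and every diagonal, each zero is shown to lie within hyperbolic distance $\log 2$ of a point defined by elliptic integrals. If all the parameters are of order $N$, the error is $O(N^{-2/3})$ for all zeros and $O(N^{-2})$ in the bulk. The number of real zeros, the limiting density and the free energy in a complex field are obtained. For several weighted diagonals, the common zeros of the generating functions of consecutive heights are classified and located in the same way.
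\end{abstract}

\section{Introduction}

Vertex models with fixed boundary conditions turn many enumeration problems into the calculation of a partition function \cite{kup,bres}. For the four-vertex model the objects enumerated are boxed plane partitions \cite{bt}. The arctic curves of this model in zero field were found in \cite{bcmp}.

Bogoliubov and Malyshev \cite{bm} placed the model in a field that grows linearly with the height, at a separate rate in each column. They obtained a determinant for the partition function, and hence for the generating function of plane partitions in an $N\times N\times P$ box with given diagonal sums. At $P=\infty$ the determinant splits into explicit factors, which extend the trace formulas of Stanley and Gansner \cite{st,gan}. The factors at finite $P$ were not found, and the trace statistics of an asymmetric box was left as a problem.

For positive weights much is known about such generating functions. The one for the main diagonal is essentially a gap probability of the Meixner ensemble \cite{joh}, and it exhibits a third-order phase transition \cite{cp}. A staggered field was analysed in \cite{cdkl}. To factorize the partition function, however, one needs its complex zeros, which also govern its phase transitions \cite{yl}. With one weighted diagonal it is a Toeplitz determinant that gives a $\tau$-function of the sixth Painlev\'e equation \cite{fw}. The closest results on zeros known to us concern the analogous determinants for the fourth equation, the generalized Hermite polynomials. Buckingham \cite{buck} described the region that their zeros occupy. Masoero and Roffelsen \cite{mr2} proved by the WKB method that the zeros form a deformed grid. Their theorem is asymptotic, is stated for a fixed ratio of the parameters, and applies on compact subsets of the interior of the region.

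In this paper we locate all zeros of the trace generating function for every finite box and every diagonal. The zeros are put in bijection with certain plane metric graphs, which we call necklaces. A necklace with shortest edge $\delta$ and no cycle shorter than $\nu$ defines a point through its Strebel differential. We prove that the hyperbolic distance from this point to the corresponding zero is at most
\[
\min\{\log 2,\ C\nu^{-2/3},\ C\delta^{-2}\},
\]
where $C$ is an absolute constant. No relation between the sides of the box is assumed, and the zeros at the edges and corners of the region are included. The same method treats any number of weighted diagonals.

Two of the ideas used have earlier sources. Poles of Painlev\'e functions were encoded by branched coverings of the sphere in \cite{mas,mr1}. Our coverings are obtained by inserting strips, as in Thurston's grafting, and the comparison of grafted surfaces with flat ones by quasiconformal maps appears in \cite{cdr,gup}.

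Section 2 reduces the partition function to a condition on polynomials with missing terms. In section 3 a necklace is assigned to each zero. In section 4 a zero is constructed from each necklace and its position is estimated. Section 5 treats a single trace and its thermodynamic limit, and section 6 concludes.

\section{Four-vertex model}

Take $n=A+B$ vertical lines and $M+1$ horizontal lines of heights $0,\dots,M$. Under the fixed boundary conditions a configuration is a nest of $B$ paths without common vertices. The $j$th path enters at the bottom of line $j$ and leaves at the top of line $j+A$. It moves north or east and never makes two east steps in succession.

Let $|\bmu^s|$ be the sum of the heights of the east steps between lines $s$ and $s+1$. On line $j$, let $l_j^a$ be the number of empty vertices and $l_j^b$ the number of vertices crossed vertically. Up to a factor independent of the fields, the partition function is
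\begin{equation}\label{Z}
\widetilde Z=\sum_{\rm nests}\ \prod_{s=1}^{n-1}a_s^{|\bmu^s|}\prod_{j=1}^{n}\omega_j^{\,l_j^b-l_j^a}.
\end{equation}
Here $a_s=e^{2h_s}$ describes the horizontal field and $\omega_j$ the vertical one. The model of \cite{bm} has $A=B=N$.

Write the heights of the east steps of the $j$th path, from last to first, in the $j$th column of an $A\times B$ array. Subtracting $(A-i)+(B-j)$ from the entry $(i,j)$ gives a plane partition $\pi$ with parts at most $P=M-n+2$. This is a bijection, and we assume $P\ge1$. The trace
\[
\tr_s\pi=\sum_{j-i=s-A}\pi_{ij},\qquad 1\le s\le n-1,
\]
differs from $|\bmu^s|$ by a constant. The numbers $l_j^a+l_j^b$ and $l_j^b-|\bmu^j|+|\bmu^{j-1}|$, where $|\bmu^0|=|\bmu^n|=0$, do not depend on the nest. Thus the vertical field only replaces $a_s$ by $a_s\omega_s^2/\omega_{s+1}^2$, and (\ref{Z}) is a monomial times
\begin{equation}\label{G}
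G_P=\sum_{\pi\subset A\times B\times P}\ \prod_{s=1}^{n-1}a_s^{\tr_s\pi}.
\end{equation}

The function (\ref{G}) is a Schur function, by a standard argument. Put $s-A$ parts equal to $P$ before the $s$th diagonal if $s>A$, and $s-B$ zeros after it if $s>B$. The resulting partitions are the rows of a Gelfand--Tsetlin pattern with top row $\lambda=(P^B,0^A)$. The branching rule \cite{macd} gives
\begin{equation}\label{schur}
G_P=\frac{s_\lambda(z_1,\dots,z_n)}{(z_{A+1}\cdots z_n)^P},\qquad z_s=a_sa_{s+1}\cdots a_{n-1},\quad z_n=1 .
\end{equation}

Put $E(x)=\prod_s(x-z_s)$. Consider the span of the $n$ monomials $x^{\lambda_j+n-j}$ and the linear map that sends a polynomial in it to its remainder modulo $E$. The determinant of this map is $\pm s_\lambda(z)$. For distinct $z_s$ this is the bialternant formula, and both sides are polynomials in $z$. Consequently, for nonzero weights, $G_P=0$ if and only if $E$ divides a nonzero polynomial
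\begin{equation}\label{lac}
x^{A+P}u(x)-v(x),\qquad \deg u\le B-1,\quad \deg v\le A-1 .
\end{equation}
Neither $u$ nor $v$ can then vanish identically, since $\deg E=n$ and $E(0)\neq0$.

\section{Necklace description of the zeros}

Let $r\ge 2$, and let $a_s=1$ except on the diagonals $k_1<\dots<k_{r-1}$. Put $k_0=0$, $k_r=n$ and $n_j=k_j-k_{j-1}$. Then
\[
E(x)=\prod_{j=1}^r(x-t_j)^{n_j},\qquad a_{k_j}=t_j/t_{j+1},\qquad t_r=1 .
\]
We take $t_1,\dots,t_r$ nonzero and pairwise distinct. A coincidence only lowers $r$, because $s_\lambda$ is symmetric. Denote by $\mathcal Z$ the set of such $\bt=(t_1,\dots,t_{r-1})$ that solve the $r-1$ equations
\begin{equation}\label{sys}
G_P=G_{P+1}=\dots=G_{P+r-2}=0 .
\end{equation}
For one weighted diagonal, $r=2$, this is the single equation $G_P=0$.

A \emph{necklace} $\Gamma$ is a plane graph formed by $r$ digons, the beads, joined into a ring by $r$ edges, the strings. The beads are labelled $1,\dots,r$ in any cyclic order. Bead $j$ has an inner edge of length $I_j$ and an outer edge of length $J_j$, and it is followed counterclockwise by a string of length $L_j$. The graph has $2r$ trivalent vertices. Its faces are the beads, the inner face and the outer face. We call $\Gamma$ \emph{admissible} if all lengths belong to $\{\frac12,\frac32,\dots\}$ and
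\begin{equation}\label{adm}
I_j+J_j=n_j,\qquad \sum_j L_j=P+\frac r2-1,\qquad \Bigl|\sum_j I_j-A\Bigr|\le\frac r2-1 .
\end{equation}

We first attach a rational function to a point $\bt\in\mathcal Z$. The argument is a version of the block structure of the Pad\'e table \cite{gragg}. For $0\le i\le r-2$ choose a polynomial $\Lambda_i=x^{A+P+i}u_i-v_i$ as in (\ref{lac}), divisible by $E$. In the identity
\[
\Lambda_iv_{i+1}-\Lambda_{i+1}v_i=x^{A+P+i}(u_iv_{i+1}-xu_{i+1}v_i)
\]
the last factor is divisible by $E$ and has degree less than $n$, so it is zero. The same calculation applies to two choices of $\Lambda_0$. Hence
\[
f=x^{A+P+i}u_i/v_i
\]
depends only on $\bt$. It has a zero of some order $D>0$ at the origin.

Write $f=U/V$ in lowest terms, so that $\Lambda_i=c_i(U-V)$ with polynomials $c_i$. Let $c$ be the greatest common divisor of the $c_i$ with all factors $x$ removed. Then
\[
\Lambda=c\,(U-V)=x^Du-v,\qquad v=cV,\qquad u(0)v(0)\ne0,
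\]
is divisible by $E$ and divides every $\Lambda_i$. Put $A'=\deg v+1$ and $B'=\deg u+1$. The bound on $\deg\Lambda_0$ gives the first of the inequalities
\begin{equation}\label{ineq}
D+B'\le n+P,\qquad D\ge A'+P+r-2 .
\end{equation}
The second holds because $\Lambda_{r-2}/\Lambda$ has degree at most $A-A'$ and vanishes at $0$ to order at least $A+P+r-2-D$. Together they give $A'+B'-2\le n-r$.

On the other hand, the Wronskian $W=\Lambda'v-\Lambda v'$ equals $x^{D-1}$ times a polynomial of degree at most $A'+B'-2$ that does not vanish at $0$. It is divisible by $\prod_j(x-t_j)^{n_j-1}$, which has degree $n-r$. Therefore both relations (\ref{ineq}) are equalities, and
\begin{equation}\label{W}
W={\rm const}\cdot x^{D-1}\prod_{j=1}^r(x-t_j)^{n_j-1}.
\end{equation}
Moreover, $\Lambda_{r-2}/\Lambda$ has degree exactly $A-A'$, and the bound on $\deg\Lambda_{r-2}$ gives
\begin{equation}\label{Ap}
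0\le A-A'\le r-2 .
\end{equation}

If $v(t_j)$ were zero, $W$ would vanish at $t_j$ to order at least $n_j$, contrary to (\ref{W}). A common zero of $u$ and $v$, or a multiple zero of either, is a zero of $W$ and so cannot occur. Thus $f=x^Du/v$ has $B'-1$ simple zeros and $A'-1$ simple poles in $\BC\setminus\{0\}$. Since $f'=W/v^2$, it takes the value $1$ at $t_j$ with multiplicity exactly $n_j$, and it has no critical points other than $0,\infty,t_1,\dots,t_r$. Its critical values lie in $\{0,1,\infty\}$.

For such a function the set $f^{-1}([-\infty,0])$ is a connected bipartite plane graph, its dessin. The vertices are the zeros and poles, with valencies equal to their orders. Each face contains one solution of $f=1$, whose multiplicity is half the degree of the face. The dessin determines $f$ up to a M\"obius change of the variable \cite{lz}.

In our case all vertices except $0$ and $\infty$ are leaves. By connectedness the simple poles are joined to $0$ and the simple zeros to $\infty$. The remaining $D-(A'-1)=P+r-1$ edges at $0$ go to $\infty$ and cut the sphere into lunes, each of which carries one face. The lune of $t_j$ contains $n_j-1$ leaves, and the other lunes contain none. Define
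\begin{itemize}
\item $I_j-\frac12$ and $J_j-\frac12$ as the numbers of leaves in the lune of $t_j$ attached to $0$ and to $\infty$, respectively;
\item $L_j+\frac12$ as the number of edges from $0$ to $\infty$ between this lune and the next lune that contains one of the points $t_1,\dots,t_r$, going counterclockwise around $0$.
\end{itemize}
With the cyclic order of the marked lunes, these numbers define a necklace $\Gamma(\bt)$. We have $\sum_j(L_j+\frac12)=P+r-1$ and $\sum_j(I_j-\frac12)=A'-1$, so $\Gamma(\bt)$ is admissible by (\ref{Ap}).

The necklace determines the dessin together with its marked faces. The M\"obius freedom is removed by the points $0$, $\infty$ and $t_r=1$. Hence the map $\bt\mapsto\Gamma(\bt)$ is injective.

\section{Position of the zeros}

Every necklace defines a flat surface. To an edge $e$ of length $|e|$ assign a horizontal strip of width $2\pi|e|$ with coordinate $w=\sigma+\ii\theta$, $\sigma\in\mathbb R$, and identify $e$ with the segment $\sigma=0$. Glue the half-strips that belong to one face into a half-infinite cylinder. The result is a sphere with $r+2$ punctures, and with a cone angle $3\pi$ at each vertex of $\Gamma$.

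Choose the conformal coordinate $x$ so that the punctures of the inner face, the outer face and bead $r$ are $0$, $\infty$ and $1$. The other punctures form a vector $\btau(\Gamma)=(\tau_1,\dots,\tau_{r-1})$, the \emph{Strebel point} of $\Gamma$. The form $dw^2$ becomes a rational quadratic differential with double poles at the punctures \cite{str}.

Now let $\Gamma$ be admissible. We construct a map $F$ from this surface to the Riemann sphere. Give the inner face the colour $0$, the outer face the colour $\infty$, and all beads the colour $1$. The three faces at any vertex have different colours. Let the ends $\sigma=-\infty$ and $\sigma=+\infty$ of the strip of $e$ have colours $c$ and $c'$, and let $c''$ be the third colour. Denote by $H_e$ the M\"obius map that takes $0,\infty,1$ to $c,c',c''$.

Put $\ell=|e|-\frac12\in\BZ$ and let $-\frac\pi2\le\theta\le2\pi\ell+\frac\pi2$ in the strip. With
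\[
\eta(\sigma)=\arcsin\bigl(\tfrac12e^{-|\sigma|}\bigr),\qquad g(\sigma)=1+\tfrac2\pi\,\eta(\sigma),
\]
define
\begin{equation}\label{F}
F=H_e(y),\quad y=-e^{\sigma+\ii\vartheta},\quad
\vartheta=\begin{cases}
g\theta,&\theta\le0,\\
\theta,&0\le\theta\le2\pi\ell,\\
2\pi\ell+g\,(\theta-2\pi\ell),&\theta\ge2\pi\ell .
\end{cases}
\end{equation}
Reversing the strip, $w\mapsto2\pi\ii\ell-w$, replaces $y$ by $1/y$ and leaves $F$ unchanged.

To check continuity, orient two successive strips of one face so that this face lies at $\sigma=-\infty$. For $\sigma\le0$ we have $e^\sigma=2\sin\eta$. Hence $y=1-e^{2\ii\eta}$ on the upper side of the first strip $e$, and $y=1-e^{-2\ii\eta}$ on the lower side of the second strip $e'$. The colours $c'$ and $c''$ are interchanged for $e'$, so $H_{e'}(y)=H_e\bigl(y/(y-1)\bigr)$. The map $y\mapsto y/(y-1)$ takes $1-e^{-2\ii\eta}$ to $1-e^{2\ii\eta}$. Thus the two definitions of $F$ agree.

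The map $F$ preserves orientation and is conformal for $0<\theta<2\pi\ell$. Elsewhere its pointwise dilatation $K$ is that of $(\sigma,\theta)\mapsto(\sigma,g\theta)$ with $|\theta|\le\pi/2$. Since $1\le g\le\frac43$ and $|g'\theta|\le\tan\eta\le1/\sqrt3$,
\[
K+\frac1K=\frac{1+g^2+(g'\theta)^2}{g}\le g+\frac4{3g}\le\frac73 .
\]
Also $(K-1)^2/K=\bigl((g-1)^2+(g'\theta)^2\bigr)/g=O(e^{-2|\sigma|})$. If $\rho$ denotes the flat distance to the nearest vertex, we obtain
\begin{equation}\label{K}
K<2,\qquad K-1\le Ce^{-\rho}.
\end{equation}
Here and below $C$ stands for absolute constants.

Let $\Phi$ be the quasiconformal homeomorphism of the $x$-sphere that fixes $0,1,\infty$ and has the same Beltrami coefficient $\mu$ as $F$ \cite{ahl}. Then $f=F\circ\Phi^{-1}$ is rational. Put $t_j=\Phi(\tau_j)$.

At each puncture $F$ takes the colour of the face as its value. The local degree is the perimeter of the face, because $\vartheta$ increases by $2\pi|e|+o(1)$ across a strip as $|\sigma|\to\infty$. Inside a strip $F$ omits $c$ and $c'$, and takes the value $c''$ at the $\ell$ points where $y=1$, each time with multiplicity one.

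Define $A'=\sum_j(I_j-\frac12)+1$ and $B'=\sum_j(J_j-\frac12)+1$. By (\ref{adm}), $A'+B'=n-r+2$, relation (\ref{Ap}) holds, and the inner face has perimeter $D=A'+P+r-2$. Therefore $f=x^Du/v$ with $\deg u=B'-1$ and $\deg v=A'-1$, and $E$ divides $x^Du-v$. For $0\le i\le r-2$ the polynomial
\[
x^{\min(i,\,A-A')}\,(x^Du-v)
\]
has the form (\ref{lac}) with $P+i$ in place of $P$. Hence $\bt\in\mathcal Z$, and $f$ is the function attached to $\bt$ in section 3.

The dessin can be read from (\ref{F}). In the strip of a string it consists of the $\ell+1$ lines $\vartheta\in2\pi\BZ$, which join $0$ to $\infty$. In the strip of an inner (outer) edge it consists of $\ell$ half-lines with $\vartheta\in\pi+2\pi\BZ$, which join $0$ (respectively $\infty$) to a leaf. So $\Gamma(\bt)=\Gamma$, and the correspondence of section 3 is a bijection.

It remains to compare $\bt$ with $\btau$. Let $d(\bt,\btau)$ be the infimum of $\log K_0$ over all $K_0$-quasiconformal homeomorphisms of the sphere that fix $0,1,\infty$ and take each $\tau_j$ to $t_j$. By Teichm\"uller's theorem \cite[Ch.~III]{ahl},
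\[
\dist(t_j,\tau_j)\le d(\bt,\btau),
\]
where $\dist$ is the hyperbolic distance of curvature $-1$ in $\BC\setminus\{0,1\}$. From (\ref{K}) we already have $d<\log2$. Two further estimates use
\[
\nu=\min(P,n_1,\dots,n_r),\qquad \delta=\min_e|e| .
\]

\medskip\noindent\emph{The estimate in terms of $\nu$.} We use the following consequence of the Reich--Strebel inequality \cite[Ch.~6]{gar}. If $K_0$ is the least maximal dilatation in the homotopy class of $\Phi$, there is a holomorphic quadratic differential $\varphi$ on the punctured source sphere such that
\begin{equation}\label{RS}
\iint|\varphi|=1,\qquad K_0\le\iint K\,|\varphi| .
\end{equation}

A cycle of $\Gamma$ either bounds a bead or contains all the strings, so its length is at least $\nu$. The flat surface is complete and nonpositively curved, and it retracts onto $\Gamma$ without increase of lengths. Its noncontractible loops therefore have length at least $2\pi\nu$. It follows that the open ball $\mathcal B_\rho$ of radius $\rho\le\pi\nu$ about a vertex is an embedded disc.

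Each of the $2r$ vertices has angle excess $\pi$, so the length of $\partial\mathcal B_\rho$ is at most $2\pi(r+1)\rho$. The ring between $\mathcal B_\rho$ and $\mathcal B_{\pi\nu}$ thus has modulus at least
\[
\int_\rho^{\pi\nu}\frac{d\rho'}{2\pi(r+1)\rho'}=\frac{\log(\pi\nu/\rho)}{2\pi(r+1)} .
\]
Map $\mathcal B_{\pi\nu}$ conformally onto the unit disc, with the vertex sent to $0$. By Gr\"otzsch's theorem \cite[Ch.~III]{ahl} the image of $\mathcal B_\rho$ lies within distance $4(\rho/\pi\nu)^{1/(r+1)}$ of $0$. Since $|\varphi|$ is subharmonic in this coordinate,
\[
\iint_{\mathcal B_\rho}|\varphi|\le16\,(\rho/\pi\nu)^{2/(r+1)} .
\]
For $\rho>\pi\nu$ this inequality is trivial. Combining it with (\ref{K}) and (\ref{RS}), and summing over the vertices, we get
\[
d\le\iint(K-1)|\varphi|\le Cr\int_0^\infty e^{-\rho}\Bigl(\frac{\rho}{\pi\nu}\Bigr)^{2/(r+1)}d\rho\le Cr\,\nu^{-2/(r+1)} .
\]

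\medskip\noindent\emph{The estimate in terms of $\delta$.} We may assume that $\delta$ is large, since $d<\log 2$. The balls of radius $\pi\delta$ about the vertices are disjoint round cones. Each has a conformal coordinate $\xi$ with $|\xi|=\rho^{2/3}<R$, where $R^3=(\pi\delta)^2$. A cone consists of three half-discs on which (\ref{F}) has the same form. So $\mu$ is invariant under the rotation $\xi\mapsto e^{2\pi\ii/3}\xi$.

Let $\mu_0$ equal $\mu$ for $|\xi|\le R/4$ and zero elsewhere in the $\xi$-plane. The principal solution of the Beltrami equation with coefficient $\mu_0$ is \cite[Ch.~V]{ahl}
\[
\Psi(\xi)=\xi+\frac1\pi\iint\frac{\psi(\zeta)}{\xi-\zeta}\,d^2\zeta,\qquad \psi=\mu_0(1+S\psi),
\]
where the Beurling transform $S$ is an isometry of $L^2$. By (\ref{K}), $|\mu_0|\le\frac13$ and $|\mu_0(\zeta)|\le C\exp(-|\zeta|^{3/2})$. Hence $\|\psi\|_2\le C$, and the Cauchy--Schwarz inequality gives $\iint|\zeta\psi|\,d^2\zeta\le C$.

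By uniqueness $\Psi$ commutes with the rotation, so it has no term $1/\xi$ at infinity. This means that $\iint\psi\,d^2\zeta=0$, and
\[
\Psi(\xi)-\xi=\frac1\pi\iint\frac{\zeta\,\psi(\zeta)}{\xi(\xi-\zeta)}\,d^2\zeta .
\]
For $|\xi|\ge R/2$ we find $|\Psi-\xi|\le CR^{-2}$ and $|\Psi'-1|\le CR^{-3}$.

Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, and put $\widetilde\Psi=\xi+\chi(|\xi|/R)(\Psi-\xi)$. This map is quasiregular and is the identity for $|\xi|\ge3R/4$, so it is a homeomorphism. Its dilatation for $|\xi|>R/4$ is at most $1+CR^{-3}$. Use it in every cone and extend it by the identity to the whole sphere.

The map $\Phi\circ\widetilde\Psi^{-1}$ takes $\btau$ to $\bt$. It is conformal on the images of the discs $|\xi|<R/4$. Outside these discs $\rho\ge\pi\delta/8$, so its dilatation is at most $(1+Ce^{-\pi\delta/8})(1+C\delta^{-2})$. Thus $d\le C\delta^{-2}$.

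\medskip
We have proved the main result.

\begin{theorem}\label{T1}
For all $A,B,P\ge1$ and any $r-1$ weighted diagonals, the solutions $\bt\in\mathcal Z$ of {\rm(\ref{sys})} are in bijection with the admissible necklaces. The solution labelled by $\Gamma$ satisfies
\begin{equation}\label{main}
d\bigl(\bt,\btau(\Gamma)\bigr)\le\min\bigl\{\log2,\ Cr\,\nu^{-2/(r+1)},\ C\delta^{-2}\bigr\}
\end{equation}
with an absolute constant $C$.
\end{theorem}

\section{Plane partitions with a fixed trace}

Let $r=2$, and let the weighted diagonal have number $k$. It has $m=\min(A,B,k,n-k)$ entries, so the generating function
\[
T(t)=\sum_{\pi\subset A\times B\times P}t^{\tr_k\pi}
\]
is a polynomial of degree $Pm$. The conditions (\ref{adm}) leave two free lengths, $L=L_1$ and $I=I_1$:
\[
L_2=P-L,\qquad J_1=k-I,\qquad I_2=A-I,\qquad J_2=B-k+I .
\]
The admissible necklaces are the points with half-odd-integer coordinates in the rectangle
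\begin{equation}\label{rect}
\mathcal R:\qquad 0\le L\le P,\qquad \max(0,k-B)\le I\le\min(A,k).
\end{equation}
There are exactly $Pm$ such points. By Theorem \ref{T1} they label distinct zeros $t_{L,I}$. These are therefore all the zeros of $T$, and each is simple.

The Strebel point $\tau=\tau(L,I)$ is expressed through elliptic integrals. We have
\begin{equation}\label{Q}
dw^2=\frac{Q(x)\,dx^2}{x^2(x-1)^2(x-\tau)^2},
\end{equation}
where $Q$ is a quartic whose zeros are the vertices of the necklace. The perimeters of the faces show that its leading coefficient is $(B+P)^2$ and that
\[
Q(0)=(A+P)^2\tau^2,\quad Q(1)=(n-k)^2(1-\tau)^2,\quad Q(\tau)=k^2\tau^2(1-\tau)^2 .
\]
The last coefficient of $Q$ and the point $\tau$ solve the equations $\int_edw=\pm2\pi\ii|e|$ for the edges of lengths $L$ and $I$.

The function $\overline{f(\bar x)}$ has the mirror dessin, so $\overline{t_{L,I}}=t_{P-L,I}$. If $A=B$, the function $1/\overline{f(1/\bar x)}$ also belongs to a zero of $T$, and its dessin has $I_j$ and $J_j$ interchanged. In that case $1/\overline{t_{L,I}}=t_{L,k-I}$. Since distinct labels give distinct zeros, the real zeros are those with $L=P/2$. For $A=B$ the zeros on the unit circle are those with $I=k/2$. With MacMahon's formula for $T(1)$ \cite{macd} we arrive at the factorization of the determinant.

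\begin{theorem}\label{T2}
For every box and every diagonal,
\begin{equation}\label{prod}
T(t)=\prod_{i=1}^A\prod_{j=1}^B\frac{P+i+j-1}{i+j-1}\ \prod_{(L,I)\in\mathcal R\cap(\BZ+\frac12)^2}\frac{t-t_{L,I}}{1-t_{L,I}} .
\end{equation}
The zeros are simple, and
\[
\dist\bigl(t_{L,I},\tau(L,I)\bigr)\le\min\{\log2,\ C\nu^{-2/3},\ C\delta^{-2}\},
\]
where $\nu=\min(P,k,n-k)$ and $\delta$ is the distance from $(L,I)$ to $\partial\mathcal R$. The number of real zeros is $m$ for odd $P$ and $0$ for even $P$. If $A=B$, the number of zeros on the unit circle is $P$ for odd $k$ and $0$ for even $k$.
\end{theorem}

For example, $A=B=k=3$ and $P=1$ give $T=(t+1)(t^2+8t+1)$. For $A=B=k=P=2$ we have $T=1+4t+10t^2+4t^3+t^4$, whose zeros solve $t+1/t=-2\pm2\ii$.

Let us pass to the thermodynamic limit
\begin{equation}\label{lim}
\frac1N(A,B,P,k)\to(\alpha,\beta,\gamma,\kappa),\qquad \alpha,\beta,\gamma>0,\quad 0<\kappa<\alpha+\beta .
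\end{equation}
A common rescaling of the lengths does not change the Strebel point. From now on $\mathcal R$, $\tau$ and $Q$ are formed with the limiting parameters.

We need the cell decomposition of moduli space \cite{str,kon,loo}. Every sphere with at least three labelled punctures and prescribed positive perimeters arises by the gluing of section 4 from a unique plane metric graph with labelled faces and valencies at least three. This correspondence is a homeomorphism when edges, but not whole cycles, are allowed to contract.

No cycle contracts on $\partial\mathcal R$. Hence $\tau$ is continuous on the closed rectangle, jointly with the parameters, and $\mathcal D=\tau(\mathcal R)$ is a compact subset of $\BC\setminus\{0,1\}$. Inside $\mathcal R$ the graph determines $L$ and $I$, so $\tau$ is injective there. By Theorem \ref{T2} all zeros are within $O(N^{-2/3})$ of their Strebel points. The zero sets therefore converge to $\mathcal D$, and the counting measure of the zeros, divided by $N^2$, converges to the image of $dL\,dI$ under $\tau$.

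To calculate the density, change the lengths by stretching each strip in the $\theta$ direction. To first order the Beltrami coefficient in the strip of $e$ is $-(d|e|/2|e|)\,d\bar w/dw$. The variational formula for normalized quasiconformal maps \cite[Ch.~V]{ahl} gives
\[
d\tau=-\frac{\tau(\tau-1)}\pi\iint\frac{\mu(x)\,d^2x}{x(x-1)(x-\tau)}=\tau(\tau-1)\sum_ed|e|\int_{e^*}\frac{dx}{\sqrt Q}.
\]
Here $e^*$ is the middle line of the strip, and $\sqrt Q$ is chosen so that $dw=\sqrt Q\,dx/\bigl(x(x-1)(x-\tau)\bigr)$ is positive along it.

When a path enters a puncture along one such line and leaves along another, this choice of the root changes sign. The signs of $d|e|$ alternate in the same way. Thus $d\tau=\tau(\tau-1)(\Omega_1\,dL+\Omega_2\,dI)$, where $\Omega_1$ and $\Omega_2$ are the integrals of $dx/\sqrt Q$ over two simple closed curves. The first curve crosses the two strings, and the second crosses the four edges of the beads. They cross each other only at $0$ and $\infty$, and each of the four regions that they bound contains one zero of $Q$. Their lifts therefore form a homology basis of the torus $y^2=Q(x)$, and $|{\rm Im}\,\overline{\Omega}_1\Omega_2|=2\iint_\BC|Q|^{-1}d^2x$. The density of zeros at an interior point $t=\tau(L,I)$ is the reciprocal of the Jacobian:
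\begin{equation}\label{dens}
\varrho(t)=\Bigl(2\,|t(t-1)|^2\iint_\BC\frac{d^2x}{|Q(x)|}\Bigr)^{-1}.
\end{equation}

Finally we find where $\mathcal D$ meets the positive axis. Since $\overline{\tau(L,I)}=\tau(\gamma-L,I)$, the point $\tau$ is real only if the necklace coincides with its mirror image. If $I_1,I_2>0$ or $J_1,J_2>0$, the length $L$ can be read from the boundary of the inner or the outer face, so $L=\gamma/2$. Otherwise $I_2=J_1=0$ or $I_1=J_2=0$. The graph is then a circle with two loops attached, and it determines $L$ modulo $\gamma$. For $L=\gamma/2$ the axis of symmetry visits the punctures in the order $0,\tau,\infty,1$, so $\tau<0$.

There remain the two degenerate cases with $L\in\{0,\gamma\}$. Suppose that $I_2=J_1=0$, which requires $\kappa=\alpha$. The graph has a single vertex $x_0$, and the order of the points on the axis of symmetry gives $0<\tau<x_0<1$. The quartic $Q$ has a fourfold zero at $x_0$, so $dw$ is rational. Its residues have opposite signs in adjacent faces:
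\[
\pm\,dw=\Bigl(\frac{\alpha+\gamma}x-\frac\alpha{x-\tau}+\frac\beta{x-1}\Bigr)dx
=\Bigl(\beta+\gamma-\frac{\alpha\tau}{x-\tau}-\frac\beta{1-x}\Bigr)\frac{dx}x .
\]
The last bracket is strictly concave on $(\tau,1)$ and has a double zero at $x_0$. Its maximum, $\beta+\gamma-(\sqrt{\alpha\tau}+\sqrt\beta)^2/(1-\tau)$, must therefore vanish. This gives $\tau=t_c$, where
\begin{equation}\label{tc}
\sqrt{t_c}=\frac{\gamma}{\sqrt{\alpha\beta}+\sqrt{(\alpha+\gamma)(\beta+\gamma)}} .
\end{equation}
The case $I_1=J_2=0$ requires $\kappa=\beta$. It is obtained by interchanging the beads and gives $\tau=1/t_c$. Taking the logarithm of (\ref{prod}), we obtain the following result.

\begin{theorem}\label{T3}
In the limit {\rm(\ref{lim})} the zeros of $T$ converge to $\mathcal D$ in the Hausdorff metric. Their counting measure, divided by $N^2$, converges weakly to the measure with density {\rm(\ref{dens})}. Moreover,
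\begin{equation}\label{free}
\lim_{N\to\infty}\frac1{N^2}\log\Bigl|\frac{T(t)}{T(1)}\Bigr|=\iint_{\mathcal R}\log\Bigl|\frac{t-\tau(L,I)}{1-\tau(L,I)}\Bigr|\,dL\,dI ,
\end{equation}
locally uniformly outside $\mathcal D$ and in $L^1_{\rm loc}(\BC)$. The set $\mathcal D$ contains $t_c$ if $\kappa=\alpha$, contains $1/t_c$ if $\kappa=\beta$, and contains no other positive point. In particular, for $\kappa\ne\alpha,\beta$ the free energy is real-analytic at all $t>0$.
\end{theorem}

The value (\ref{tc}) agrees with the point at which the edge of the Meixner ensemble reaches the height $P$ \cite{joh}. For a cubic box it is $1/9$, which is also the critical value found in \cite{cdkl}.

\section{Conclusion}

The new results are the following. The trace generating function of an arbitrary box is written as the product (\ref{prod}), in which every factor has a combinatorial label and a position known with an absolute error constant. The labels give the exact number of real zeros. The estimates give the limiting set of zeros with no outliers, the density (\ref{dens}) and the free energy (\ref{free}) in a complex field. Theorem \ref{T1} extends the labels and the estimates to any set of weighted diagonals.

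For $r>2$ the zeros of $G_P$ form a hypersurface, and Theorem \ref{T1} describes only the finite subset (\ref{sys}) of it. A fixed volume weight $q^{|\pi|}$ with $q\ne1$ weights every diagonal. It corresponds to $r=n$, where $\mathcal Z$ consists of tuples of roots of unity, so the zeros of the norm-trace generating function are not covered. These two problems are not solved here.

\end{document}
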